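# On the accuracy and the cost of the Bayesian posterior mean in arbitrary log-concave models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gadat, Panloup and Pellegrini asked how well the posterior mean recovers a parameter $\theta^\star\in\mathbb R^d$ in a log-concave model, and at what numerical cost. We treat both questions without smoothness, curvature or isoperimetric assumptions, and with arbitrary dependence between the coordinates of an observation. For $n\ge d\,\mathrm{polylog}(d)$ observations, we determine the risk of the posterior mean and the minimax risk, for each model and in each direction, up to powers of $\log d$. This includes the problem of locating an arbitrary convex body from uniform points. We then show that the posterior mean can be computed with $(3+\varepsilon)n+\mathrm{poly}(d,1/\varepsilon,\log n)$ first-order evaluations of single likelihood terms. The leading term is free of the dimension and optimal up to a constant.

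## 1. Introduction

### 1.1. Log-concave statistical models

We observe independent vectors $\xi_1,\dots,\xi_n\in\mathbb R^q$ with density $p_{\theta^\star}$, where $p_\theta=e^{-U(\cdot,\theta)}$ and $\theta\in\mathbb R^d$. As in [GPP], the model is called *log-concave* when $U$ is jointly convex. We allow $U=+\infty$.

All the $p_\theta$ have mass one, so they give equality in the Prékopa–Leindler inequality. By Dubuc's description of the equality cases [Du], they are translates of each other, with a shift that is affine in $\theta$. We assume identifiability. After a linear change of the observation, the model is therefore
$$\xi=\theta+X,\qquad \theta\in\mathbb R^d\subset\mathbb R^q, \tag{1}$$
where $X$ has an arbitrary log-concave density $f$ on $\mathbb R^q$. Models that are convex in $\theta$ only, such as logistic regression, are not of this form. They are allowed in our result on the cost.

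### 1.2. Bayesian estimation of $\theta^\star$

Let $W_n=\sum_{i\le n}U(\xi_i,\cdot)$, and let $\pi_n\propto e^{-W_n}$ be the posterior for the flat prior. Its mean $\widetilde\theta_n$ is Pitman's estimator, the best translation-equivariant one. In model (1), the risk matrix
$$R_n=\mathbb E(\widetilde\theta_n-\theta^\star)(\widetilde\theta_n-\theta^\star)^T=\mathbb E\,\mathrm{Cov}(\pi_n)$$
does not depend on $\theta^\star$. We compare it with the minimax risk in the given model,
$$\mathcal M_n(v)=\inf_T\sup_\theta\mathbb E_\theta\big(T-\langle v,\theta\rangle\big)^2 .$$
The Fisher information does not describe these quantities. It may be infinite, and when it is finite the asymptotic regime may start arbitrarily late.

### 1.3. Contributions and plan of the paper

Section 2 states the results.

- **Accuracy.** Theorem 2.2 identifies $R_n$ and $\mathcal M_n$ through a matrix equation involving a single observation. The upper bound is proved in Section 3 and the lower bound in Section 4.
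- **Cost.** Theorem 2.4 computes $\widetilde\theta_n$ in essentially three passes over the data. It is proved in Section 5.

### 1.4. Notations

We set $\ell=1+\log d$. The letters $c,C$ denote universal constants, $\preceq$ is the order of symmetric matrices, and $\|\cdot\|_2$ is the $L^2$ norm of a random variable.

The Gaussian laws $\gamma_\Sigma=N(0,\Sigma)$ and $\gamma=\gamma_{\mathrm{Id}}$ live on $\mathbb R^d$, and $Z\sim\gamma$. The operators $\nabla$, $\mathrm{div}$ and $\Delta$ act along $\mathbb R^d$ only. We write $f_t=f*\gamma_{t\,\mathrm{Id}}$. To work *in the unit $r$* means to divide $\theta$ and the first $d$ coordinates of $\xi$ by $r$.

We use Prékopa's theorem and the Brascamp–Lieb variance inequality freely. In particular, a law with a log-concave density with respect to $\gamma$ has Poincaré constant at most $1$. Its centered one-dimensional marginals have one-sided tails at most $e^{-s^2/2}$.

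## 2. Main results and discussion

### 2.1. Smoothed information

Let $I(\Sigma)$ be the Fisher information matrix of (1) when $f$ is replaced by $f*\gamma_\Sigma$. Write $I(t)=I(t\,\mathrm{Id})$, $s_t=-\nabla\log f_t$ and $H_t=\nabla s_t$. If $\theta\sim\gamma_{t\,\mathrm{Id}}$ and $Y=\theta+X$, the standard Gaussian channel identities read
$$s_t(Y)=\frac{\mathbb E[\theta|Y]}t,\quad H_t(Y)=\frac{\mathrm{Id}}t-\frac{\mathrm{Cov}(\theta|Y)}{t^2},\quad I(t)=\mathbb EH_t(Y),\quad I'(t)=-\mathbb EH_t(Y)^2. \tag{2}$$
Log-concavity gives $0\preceq H_t\prec \mathrm{Id}/t$, so $tI(t)$ is strictly increasing. By data processing, $I(\Sigma)$ is nonincreasing in $\Sigma$. In the unit $r$, the function $I(t)$ becomes $r^2I(r^2t)$.

**Lemma 2.1.** *For $n\ge2$, there is a unique $\Sigma_n\succ0$ such that $n\,I(\Sigma_n)=\Sigma_n^{-1}$.*

The proof is in the Appendix. By (2), $\gamma_{\Sigma_n}$ is the Gaussian prior for which one observation explains a fraction $1/n$ of the variance in every direction.

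### 2.2. Bayesian consistency

**Theorem 2.2.** *In every log-concave model, for all $n\ge Cd\,\ell^6$ and $v\in\mathbb R^d$,*
$$c\,\ell^{-11}\langle v,\Sigma_nv\rangle\ \le\ \mathcal M_n(v)\ \le\ \langle v,R_nv\rangle\ \le\ C\,\ell^{4}\langle v,\Sigma_nv\rangle .$$

The ratio of the two bounds does not depend on $n$, $q$ or $f$.

For a geometric illustration, recall that every convex body has a linear image in *minimal surface area position* [Pe]. In that position, the outer normal $\mathbf n$ satisfies $\int_{\partial\mathcal K}\mathbf n\mathbf n^T=|\partial\mathcal K|\,\mathrm{Id}/d$.

**Proposition 2.3.** *Let $X$ be uniform on a convex body $\mathcal K\subset\mathbb R^d$ in this position, and let $\mathfrak s=|\partial\mathcal K|/|\mathcal K|$. For $n\ge Cd\ell^2$,*
$$c\,\frac{d^3}{(n\mathfrak s)^2}\le\inf_T\sup_\theta\mathbb E_\theta|T-\theta|^2\le\operatorname{tr}R_n\le C\ell^3\frac{d^3}{(n\mathfrak s)^2}.$$

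Two-point arguments cannot give these lower bounds. For the Euclidean ball, a small shift $h$ has total variation distance of order $|h|\mathfrak s/\sqrt d$. Le Cam's method then yields $d/(n\mathfrak s)^2$ per direction, which is too small by a factor $d$.

### 2.3. Cost of the posterior mean

One *call* returns $U(\xi_i,\theta)$ for a chosen pair $(i,\theta)$, together with a subgradient in $\theta$. If $\theta$ is not interior to the domain, the subgradient is replaced by a separating hyperplane. Let $\mathfrak h^2(h)=\int(\sqrt{p_{\theta^\star+h}}-\sqrt{p_{\theta^\star}})^2$.

**Assumption $(\mathbf G_L)$, $L\ge1$.** *The function $U$ is convex in $\theta$, and for some norm $\|\cdot\|$ on $\mathbb R^d$,*
$$L^{-1}\min(\|h\|,n)-1\ \le\ n\,\mathfrak h^2(h)\ \le\ L(\|h\|+\|h\|^2)\qquad\text{for all }h .$$

The norm may depend on $n$ and $\theta^\star$, and the algorithm does not know it.

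**Every log-concave model satisfies $(\mathbf G_8)$.** Indeed, $\Psi=-\log(1-\mathfrak h^2/2)$ is even, and convex by Prékopa's theorem. Take the norm with unit ball $\{\Psi\le1/n\}$. Then $\Psi(h)\le\|h\|/n$ inside this ball and $\Psi(h)\ge\|h\|/n$ outside. Translation invariance and the triangle inequality give $\mathfrak h(h)\le\lceil\|h\|\rceil\sqrt{2/n}$.

The assumption also holds for models convex in $\theta$ in which $\mathfrak h^2$ is comparable to $\min(1,Q)$ for a positive definite quadratic form $Q$.

**Theorem 2.4.** *Assume $(\mathbf G_L)$. Suppose that $L$ is known, together with a number $R$ such that $|\theta^\star|\le R$ and $|h|/R\le\|h\|\le R|h|$. Let $\varepsilon\in(0,1/2)$, $P=(dL\log(3nR)/\varepsilon)^C$ and $n\ge P$.*

*There is a randomized algorithm using at most $(3+\varepsilon)n+P$ calls and $O(nd)+P$ other arithmetic operations. With probability at least $1-\varepsilon$ over the data and the algorithm, $\pi_n$ is proper and the output $\widehat\theta_n$ satisfies*
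$$\langle v,\widehat\theta_n-\widetilde\theta_n\rangle^2\le\varepsilon^2\,\mathrm{Var}_{\pi_n}\langle v,\theta\rangle\qquad\text{for all }v .$$
*On the same event, it produces a log-concave law within $\varepsilon$ of $\pi_n$ in total variation, whose unnormalized density can be evaluated with $P$ calls.*

The order $n$ is necessary already in the Gaussian model. There, leaving half of the observations unread causes an error comparable to the posterior standard deviation.

### 2.4. Discussion

*Existing results on the risk.* The rates of [GPP] require a Lipschitz score, a uniform Poincaré inequality and a quantitative identifiability condition. Their optimality refers to the worst model of a class. The theory of nonregular models in [IH] is asymptotic, for a fixed model.

Smoothed Fisher information was developed for finite samples in [GLPV] and, in several dimensions, in [GLP]. The bounds of [GLP] require a smoothing variance at least of order $n^{-1/2}$, and so lose a power of $n$ for uniform noise. In dimension one, the Hellinger modulus governs the rate [CV, WG]. For regression with scalar errors, see [YN, CS]. A scalar analogue of the equation in Lemma 2.1 appears in [BBEY], for M-estimation with a Gaussian design.

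*Existing results on the cost.* The Langevin strategy of [GPP] has a cost of order up to $n^4d^3$ in the weakly convex case. General log-concave samplers [LV, KV] evaluate the whole likelihood $\mathrm{poly}(d)$ times. This falls to $d^{o(1)}$ times for smooth, well-conditioned targets [O]. Subsampling with control variates [BDH, BFR] relies on known bounds for derivatives of the likelihood terms. We combine control variates with the importance sampling used for coresets [HCB] and sparsifiers [JLLS]. One random second difference per observation replaces the derivative bounds.

*Methods.* Lemma 4.1 uses Föllmer's drift, in the form given in [Le]. The use of additional observations in Lemma 4.2 is in the spirit of the pinning lemma [Mo].

*Limits.* We do not claim that the powers of $\ell$ are sharp, and the degree of $P$ is large. Proposition 3.4 gives an upper bound for every $n$, but we have no matching lower bound for $n<d$.

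## 3. Scaling of the information and upper bound

The inequality $I(t)\preceq I(1)/t$ holds for all $t\le1$. We show that $1/t$ can essentially be replaced by $1/\sqrt t$ when one observation carries little information.

### 3.1. Two consequences of Prékopa's theorem

In this subsection, $g=f_t$ for some $t>0$, $X\sim g$ and $Y=X+Z$. Put $g_1=g*\gamma$ and
$$V=-\log g,\qquad N=|\nabla V(X)|,\qquad b=b(g)=\mathbb E\min(N^2,N).$$
By (2), $N$ has all exponential moments. Let $\varphi_y(z)=g(y-z)/g_1(y)$ be the density of $Z$ given $Y=y$, with respect to $\gamma$. Define
$$\mathcal D(y)=\log\int\varphi_y^2\,d\gamma\ge0,\qquad F_a(x)=\sup_{h\in\mathbb R^d}g(x+h)e^{-|h|^2/a}.$$
The functions $F_a$ are log-concave.

**Lemma 3.1.** *We have $g_1\le F_4$. If $b\le1$ and $K\ge1$, then*
$$\int F_8\le1+Cb,\qquad \mathbb E\big(e^{\mathcal D(Y)/2}-1\big)\le Cb,\qquad \mathbb P\big(g(X)>e^Kg_1(Y)\big)\le Ce^{-K/2}b .$$

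*Proof.* For an integer $r\ge1$ and $s\in[0,1]$, let
$$F_{r,s}(x)=\sup_{|h|\le r}g(x+sh)e^{-s|h|^2/16}.$$
The substitution $h'=sh$ shows that this function is log-concave in $(s,x)$. Convexity of $V$ gives $F_{r,s}\le g\,e^{4rs\min(N^2,N)}$. Since $\int F_{r,0}=1$, Prékopa's theorem yields
$$\int F_{r,1}\le\Big(\int F_{r,s}\Big)^{1/s}\le\big(\mathbb Ee^{4rs\min(N^2,N)}\big)^{1/s}\xrightarrow[s\to0]{}e^{4rb}.$$
Splitting according to $r-1\le|h|\le r$, we get $F_8-g\le\sum_re^{-(r-1)^2/16}(F_{r,1}-g)$. This proves the first bound.

The function $h\mapsto2V(x+h)+|h|^2/2$ is $1$-strongly convex, so $g^2*\gamma\le F_4^2$. Hence $g_1\le g_1e^{\mathcal D/2}=(g^2*\gamma)^{1/2}\le F_4\le F_8$. This gives $g_1\le F_4$ and the second bound.

Finally, set $u=e^{\mathcal D(y)/2}-1$. On $\{\varphi_y>e^K\}$ we have $\varphi_y\le Ce^{-K}(\varphi_y-1)^2$. The conditional probability of this event is therefore at most $\min(1,Ce^{-K}(2u+u^2))\le Ce^{-K/2}u$. Integrate in $y$. ∎

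**Lemma 3.2.** *There is $c_0>0$ with the following property. Suppose that $b\le c_0$, and let $\delta$ be the Fisher information of $g_1$ in the direction $w\in\mathbb R^d$. For every $K\ge16$,*
$$\mathbb E\,\frac{(\partial_wV(X))^2}{1+N}\le CK\delta+Ce^{-K/2}b\,|w|^2 .$$

*Proof.* Let $\beta(\lambda)=\mathbb E\big(\partial_wV-\lambda(1+N)\big)_+$. This function vanishes for $\lambda\ge|w|$, and $2\int_0^\infty\beta=\mathbb E[(\partial_wV)_+^2/(1+N)]$. It suffices to bound this integral and then replace $w$ by $-w$.

*Step 1: from slopes to finite shifts.* Fix $\lambda>0$ and let $u=Kw/\lambda$. The function $G_s(x)=e^{sK}\sup_{|h|\le K}g(x+s(u+h))$ is log-concave in $(s,x)$. Thus $a(s)=\int\min(g,G_s)$ is log-concave, with $a(0)=1$. By Fatou's lemma,
$$\liminf_{s\to0}\frac{1-a(s)}s\ge\mathbb E(\partial_uV-KN-K)_+=\frac{K\beta(\lambda)}\lambda .$$
Consequently, the event $\mathcal E=\{\sup_{|h|\le K}g(X+u+h)<e^{-K}g(X)\}$ satisfies
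$$\mathbb P(\mathcal E)\ge1-a(1)\ge1-e^{-K\beta(\lambda)/\lambda}.$$

*Step 2: the shift remains visible after smoothing.* If $\mathcal E$ holds and $F_8(X+u)>e^Kg(X)$, then $g(X)\le2e^{-K}(F_8-g)(X+u)$. By Lemma 3.1, this has probability at most $Ce^{-K}b$. On the rest of $\mathcal E$, since $K^2/8\ge2K$,
$$F_4(X+u)\le\max\big(e^{-K}g(X),\,e^{-K^2/8}F_8(X+u)\big)\le e^{-K}g(X).$$
By log-concavity and the symmetry of $Z$, we have $F_4(Y+u)\le F_4(X+u)$ with conditional probability at least $1/2$. Now use $g_1\le F_4$, and the last bound of Lemma 3.1 with $K-1$:
$$\mathbb P(\mathcal E)\le2\,\mathbb P\big(g_1(Y+u)\le g_1(Y)/e\big)+Ce^{-K/2}b .$$

*Step 3: integration in $\lambda$.* Let $M$ be the Hardy–Littlewood maximal function of $|\partial_w\sqrt{g_1}|$ along lines of direction $w$, and let $\kappa=3M(Y)/\sqrt{g_1(Y)}$. The maximal inequality gives $\mathbb E\kappa^2\le C\delta$. The event $g_1(Y+u)\le g_1(Y)/e$ forces $K\kappa\ge\lambda$. Therefore
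$$1-e^{-K\beta(\lambda)/\lambda}\le2\,\mathbb P(K\kappa\ge\lambda)+Ce^{-K/2}b .$$
For $\lambda\ge\lambda_K:=C_1K\sqrt\delta$, with $C_1$ large and $c_0$ small, the right side is at most $1/2$. In that range,
$$\beta(\lambda)\le\frac{C\lambda}K\big(\mathbb P(K\kappa\ge\lambda)+e^{-K/2}b\big).$$
It follows that $\int_{\lambda_K}^\infty\beta\le CK\delta+Ce^{-K/2}b|w|^2$. The case $K=16$ also gives $\beta(0)\le\beta(\lambda_{16})+\lambda_{16}\mathbb E(1+N)\le C\sqrt\delta$. Hence $\int_0^{\lambda_K}\beta\le CK\delta$. ∎

### 3.2. The scaling inequality

**Proposition 3.3.** *Suppose that $\tau:=\operatorname{tr}I(1)\le c/\ell$. For all $t\in(0,1]$ and $K\ge16$, we have $b(f_t)\le C\ell\tau\le c_0$ and*
$$I(t)\preceq\frac C{\sqrt t}\Big(K^{3/2}I(1)+e^{-K/3}\ell\tau\,\mathrm{Id}\Big).$$

*Proof.* Let $g=f_t$. In the unit $r\le1$, the quantity $b$ becomes $b_r=\mathbb E\min(r^2N^2,rN)$. The information in Lemma 3.2 becomes $r^2I(t+r^2)$, whose trace is at most $\tau$.

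Suppose that $b_r\le c_0$. Sum Lemma 3.2 over an orthonormal basis, with $K$ a large multiple of $\ell$. This gives $b_r\le C\ell\tau+b_r/2$, hence $b_r\le 2C\ell\tau<c_0$. Since $b_r$ is continuous and tends to $0$ with $r$, the bound holds up to $r=1$.

In the unit $\sqrt t$, we have $\nabla^2V\preceq\mathrm{Id}$, and therefore $F_8\ge g\,e^{2|\nabla V|^2/5}$. Back in the original unit, Lemma 3.1 gives
$$\mathbb E\big(e^{2tN^2/5}-1\big)\le Cb_{\sqrt t}\le C\sqrt t\,b .$$
Thus $\mathbb E[N^2\mathbf 1_{tN^2>5K}]\le Ce^{-K}b/\sqrt t$, and
$$\langle w,I(t)w\rangle\le\Big(1+\sqrt{5K/t}\Big)\,\mathbb E\frac{(\partial_wV)^2}{1+N}+\frac{Ce^{-K}b}{\sqrt t}|w|^2 .$$
We conclude with Lemma 3.2, in which $\delta\le\langle w,I(1)w\rangle$. ∎

### 3.3. Consistency rate of the posterior mean

**Proposition 3.4.** *For any $n$, if $nI(\Sigma)\succeq K\Sigma^{-1}$ with $K\ge C\ell$, then $R_n\preceq C\Sigma/K$.*

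*Proof.* We may take $\Sigma=\mathrm{Id}$. Adding independent noise can only increase the best equivariant risk, so we replace $f$ by $f_1$.

Write $(X_1,\dots,X_n)$ in linear coordinates $(x,y)$, where $x\in\mathbb R^d$ is shifted by $\theta$ and $y$ is invariant. Then $R_n=\mathbb E\,\mathrm{Cov}(x|y)$. The conditional potential of $x$ has Hessian $S=\sum_jH_1(X_j)$. Let $\mathcal B$ be the event $\lambda_{\min}(S)<K/2$. The summands lie between $0$ and $\mathrm{Id}$, so the matrix Chernoff bound [Tr] gives $\mathbb P(\mathcal B)\le de^{-K/8}\le1/400$.

*Step 1: a median bound.* Fix a unit vector $v$. Let $m$ and $\sigma^2$ be the mean and variance of $x_v=\langle x,v\rangle$ given $y$. Multiply the conditional law by $e^{-(x_v-m)^2/(2\sigma^2)}$ and normalize. By Jensen's inequality, this multiplies densities by at most $\sqrt e$.

A log-concave density on the line with variance $\sigma^2$ is at most $1/\sigma$. So the new variance of $x_v$ is at least $\sigma^2/(12e)$. The new Hessian is $S+vv^T/\sigma^2$, and the Brascamp–Lieb inequality gives
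$$\frac{\sigma^2}{12e}\le\frac2K+\sqrt e\,\sigma^2\,\mathbb P(\mathcal B|y).$$
With probability at least $1/2$, we have $\mathbb P(\mathcal B|y)\le1/200$, and then $\sigma^2\le C/K$.

*Step 2: from the median to the mean.* Let $p$ be the log-concave density of $(x_v,y)$. Set $u=-\log p(x_v,y)+E$, where $E$ is an independent standard exponential variable. The vector $(x_v,y,u)$ is log-concave. Given $(y,u)$, the variable $x_v$ is uniform on an interval whose length $\Lambda(y,u)$ is a concave function.

For fixed $y$ these intervals are nested, so $\sigma^2\le\mathbb E[\Lambda^2|y]\le12\sigma^2$. Step 1 then gives $\mathbb P(\Lambda^2\le C/K)\ge1/4$. The function $s\mapsto\mathbb P(\Lambda>s)$ is log-concave and equals $1$ at $0$. Hence $\langle v,R_nv\rangle\le\mathbb E\Lambda^2\le C/K$. ∎

*Proof of the upper bound in Theorem 2.2.* Normalize $\Sigma_n=\mathrm{Id}$, so that $nI(1)=\mathrm{Id}$. Let $K=C_1\ell$ and $T=K^5$. Then $T\operatorname{tr}I(T)\le Td/n\le c/\ell$. Proposition 3.3, in the unit $\sqrt T$ and with $t=1/T$, gives
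$$\sqrt T\,\mathrm{Id}\preceq CK^{3/2}\,nTI(T)+Ce^{-K/3}\ell Td\,\mathrm{Id}.$$
For $C_1$ large, this implies $nTI(T)\succeq cK\,\mathrm{Id}$. Proposition 3.4 yields $R_n\preceq C(T/K)\mathrm{Id}\preceq C\ell^4\mathrm{Id}$. ∎

*Proof of Proposition 2.3.* Work in the unit $r$. Then $b(f_t)\le\int|\nabla f_t|\le r\mathfrak s$. By Reshetnyak's continuity theorem, applied to the mollifications of $(f,Df)$,
$$\int\frac{(\partial_wf_t)^2}{f_t+|\nabla f_t|}\ \xrightarrow[t\to0]{}\ \frac{r\mathfrak s}d|w|^2 .$$
If $r\mathfrak s\le c_0$, Lemma 3.2 with $K=C\ell$ therefore gives $I(1)\succeq c\,r\mathfrak s\,\mathrm{Id}/(d\ell)$. Choose $r\mathfrak s=Cd\ell^2/n$. Proposition 3.4 gives $R_n\preceq Cr^2\mathrm{Id}/\ell$ in the original unit, which is the upper bound.

For the lower bound, choose $r\mathfrak s=d/n$ and $\theta\sim\gamma_{r^2\mathrm{Id}}$. With noise $f_t$, the mutual information between $\theta$ and one observation is at most $\mathbb E\mathcal D\le Cd/n$, by Lemma 3.1. Lower semicontinuity extends this to $f$. The whole sample thus carries information at most $Cd$. By the Gaussian rate–distortion bound, the Bayes risk is at least $dr^2e^{-2C}$. ∎

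## 4. Minimax lower bound

We must show that $n$ observations, each weakly informative under a Gaussian prior, remain weakly informative together in every direction. The difficulty is that each observation reduces the uncertainty that hides the information in the others.

### 4.1. A contraction inequality

The next lemma also applies to several observations jointly, since they form a model of type (1), with $\mathbb R^d$ embedded diagonally.

**Lemma 4.1.** *Let $Y=\theta+X$ and $\varrho\ge\int_0^1\|I(t)\|_{\rm op}\,dt$.*

*(i) If $\theta\sim\gamma$, then $\|\mathbb E[h|Y]\|_2^2\le\varrho\|h\|_2^2$ for every centered function $h$ of $\theta$. The same holds with $\theta$ and $Y$ exchanged.*

*(ii) Let $\theta\sim\mu=\varphi\gamma$ with $\varphi$ log-concave, and let $\mathcal D=\log\int\varphi^2d\gamma$. Then $\mathrm{Var}\,\mathbb E[\langle\theta,w\rangle|Y]\le C\varrho(1+\mathcal D)|w|^2$.*

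*Proof.* Let $q_\mu$ be the density of $Y$ when $\theta\sim\mu$. We first prove that, for any $\mu$,
$$\int(\sqrt{q_\mu}-\sqrt{q_\gamma})^2\le\tfrac12\varrho\,\mathrm{KL}(\mu|\gamma). \tag{3}$$
There are a Brownian motion $B$ and an adapted drift $u$ such that $B_1+\int_0^1u\sim\mu$ and $\mathbb E\int_0^1|u|^2=2\,\mathrm{KL}(\mu|\gamma)$ [Le]. Put $z_s=B_s+\int_0^su$ and $q_s(y)=\mathbb Ef_{1-s}(y-z_s)$. These densities go from $q_\gamma$ to $q_\mu$.

Itô's formula gives $\partial_sq_s=-\mathbb E\langle u_s,\nabla f_{1-s}(\cdot-z_s)\rangle$. By the Cauchy–Schwarz inequality,
$$4\int(\partial_s\sqrt{q_s})^2\le\|I(1-s)\|_{\rm op}\,\mathbb E|u_s|^2 .$$
Integrating the square root in $s$, and using Cauchy–Schwarz again, proves (3).

For (i), take $h$ bounded, apply (3) to $\mu=(1+\alpha h)\gamma$, and let $\alpha\to0$. The general case follows by density, and the reverse statement by taking adjoints.

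For (ii), let $A$ be a set with $\mu(A)=p$, and let $\mu_A$ be the conditioned law. We have $\mathrm{KL}(\mu|\gamma)\le\mathcal D$ and $\mathrm{KL}(\mu_A|\gamma)\le\mathcal D+2\log(1/p)$. Since $\mathbb P(A|Y)=p\,q_{\mu_A}/q_\mu$, the triangle inequality and (3) give
$$\mathrm{Var}\,\mathbb P(A|Y)\le4p\int(\sqrt{q_{\mu_A}}-\sqrt{q_\mu})^2\le8\varrho\,p\,\big(\mathcal D+\log(1/p)\big).$$
For a unit vector $w$, write $h=\langle\theta-\mathbb E\theta,w\rangle$ as $\int_0^\infty(\mathbf 1_{h>s}-\mathbf 1_{h<-s})\,ds$. Each of these events has probability at most $e^{-s^2/2}$. Minkowski's inequality finishes the proof. ∎

### 4.2. Interaction between observations

Let $\theta\sim\gamma$ and $Y_j=\theta+X_j$, and let $\mathcal F_k=\sigma(Y_1,\dots,Y_k)$. Denote by $I^{(k)}(t)$ the smoothed information of $k$ observations, all shifted by the *same* Gaussian vector. It increases with $k$. Fix a unit vector $v$, write $s=s_1$ and $H=H_1$, and set
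$$\zeta_j=\langle\theta-s(Y_j),\,H(Y_j)v\rangle .$$
By (2), $\mathbb E[\zeta_j|Y_j]=0$. The function $\mathcal D$ is defined as in Section 3.1.

**Lemma 4.2.** *Let $a\ge m\ge1$ be integers, and suppose that*
$$\varrho\ge\int_0^1\|I^{(a+m)}\|_{\rm op},\qquad\delta\ge\int_0^1\|I\|_{\rm op},\qquad\Xi\ge a\,\mathbb E\big[(1+\mathcal D(Y_1))|H(Y_1)v|^2\big]+a^2\delta^2 .$$
*Then $\big\|\mathbb E[\zeta_1+\dots+\zeta_a|\mathcal F_a]\big\|_2^2\le C\varrho\,\Xi\,a/m$.*

*Proof. Step 1: $\|\mathbb E[\zeta_1|\theta]\|_2\le C\delta$.* Let $y=Hv$. Then $\mathbb E|y|^2\le\mathbb E\langle v,Hv\rangle\le\delta$. We also need the pointwise bound
$$\|\nabla y\|_{\rm HS}^2\le4\langle v,Hv\rangle . \tag{4}$$
To prove it, work under the law of $\theta$ given $Y_1$, and let $\bar\theta$ be the centered vector. Up to a sign, $\nabla y=\mathbb E[\langle\bar\theta,v\rangle\bar\theta\bar\theta^T]$. By the Poincaré inequality, the form $\mathbb E\langle\nabla h,\nabla h'\rangle-\mathrm{Cov}(h,h')$ is nonnegative. Apply Cauchy–Schwarz for this form to $h=\langle\bar\theta,v\rangle$ and $h'=\langle\bar\theta,M\bar\theta\rangle$, with $M$ symmetric. This gives $\mathrm{Cov}(h,h')^2\le4\langle v,Hv\rangle\|M\|_{\rm HS}^2$, which is (4).

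Now decompose
$$\zeta_1=\big(\mathrm{div}\,y-\langle s,y\rangle\big)+\big(\langle\theta,y\rangle-\mathrm{div}\,y\big).$$
The first term is a centered function of $Y_1$. By integration by parts, its second moment is $\mathbb E\|\nabla y\|_{\rm HS}^2+\mathbb E\langle y,Hy\rangle\le5\delta$. By Lemma 4.1(i), its conditional expectation given $\theta$ has second moment at most $5\delta^2$.

The conditional expectation of the second term is $\langle\theta,\bar y\rangle-\mathrm{div}\,\bar y$, where $\bar y(\theta)=\mathbb E[y|\theta]$. By Gaussian integration by parts, its second moment is at most $\mathbb E|\bar y|^2+\mathbb E\|\nabla\bar y\|_{\rm HS}^2$. Lemma 4.1(i) and (4) give
$$\mathbb E|\bar y|^2\le|I(1)v|^2+\delta\,\mathbb E|y|^2\le2\delta^2,\qquad \mathbb E\|\nabla\bar y\|_{\rm HS}^2\le\|\mathbb E\nabla\bar y\|_{\rm HS}^2+4\delta^2 .$$
Finally, $\mathbb E\nabla\bar y=\mathbb E[\bar y\,\theta^T]$ has squared norm at most $\mathbb E|\bar y|^2$, by Bessel's inequality. This completes Step 1.

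*Step 2: a Riccati inequality.* For $k\ge a$, let $M_k=\mathbb E[\zeta_1+\dots+\zeta_a|\mathcal F_k]$ and $G_k=\|M_k\|_2^2$. The sequence $G_k$ is nondecreasing. Fix $a\le k<a+m$, and put $\widehat\zeta=\mathbb E[\zeta_{k+1}|\mathcal F_{k+1}]$. Set $\alpha=C\varrho\,\Xi$ with $C$ large. Lemma 4.1(ii), applied conditionally on $Y_{k+1}$, gives $(a+1)\|\widehat\zeta\|_2^2\le\alpha$.

The indices $1,\dots,a,k+1$ are exchangeable, so
$$\frac{\|M_{k+1}+\widehat\zeta\|_2^2}{a+1}=\mathbb E\big[\zeta_{k+1}(M_{k+1}+\widehat\zeta)\big]=\|\widehat\zeta\|_2^2+\mathbb E\big[\widehat\zeta\,(M_{k+1}-M_k)\big]+\mathbb E[\zeta_{k+1}M_k].$$
In the last term, conditional independence lets us replace $\zeta_{k+1}$ by $\mathbb E[\zeta_{k+1}|\theta]$. Step 1 and Lemma 4.1(i) then bound it by $C\delta\sqrt{\varrho\,G_k}$. Therefore
$$G_{k+1}\le4\alpha+2\sqrt{\alpha(a+1)(G_{k+1}-G_k)}+2\sqrt{\alpha G_{k+1}} .$$
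If $G_a\le64\alpha$, we are done. Otherwise the first and last terms can be absorbed, and we obtain
$$\frac1{G_k}-\frac1{G_{k+1}}\ge\frac{G_{k+1}-G_k}{G_{k+1}^2}\ge\frac1{16\alpha(a+1)} .$$
Summing over the $m$ values of $k$ gives $G_a\le16\alpha(a+1)/m$. ∎

### 4.3. Proof of the lower bound

**Proposition 4.3.** *Let $\eta=c_1\ell^{-4}$ with $c_1$ small, and let $n\ge3d\ell$. If $nI(t)\preceq\eta\,t^{-1/2}\mathrm{Id}$ on $(0,1]$, then $\mathcal M_n(v)\ge c$ for every unit vector $v$.*

*Proof.* Let $J=\lfloor3\ell\rfloor$ and $t_0=2^{-J}$, so that $d\sqrt{t_0}\le1$. In Steps 1 to 3, the noise has density $g=f_{t_0}$. The symbols $s_t$, $H_t$ and $I^{(k)}$ refer to this noise, while $I$ still refers to $f$. Thus $I^{(1)}(t)=I(t+t_0)$. Write $\bar t=\max(t,t_0)$ and $\omega(t)=t/\sqrt{\bar t}$.

*Step 1: the one-observation quantities.* Let $t\le1$ and $a\le2n$. We claim that, in the unit $\sqrt t$, Lemma 4.2 applies with
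$$\delta=2\eta\,\omega(t)/n,\qquad\Xi=C\ell\eta\,\omega(t). \tag{5}$$
The value of $\delta$ follows by integrating the hypothesis. In this unit, Proposition 3.3 gives
$$b\le\min\big(\sqrt t\,b(g),\ t\operatorname{tr}I(t_0)\big)\le C\ell d\eta\,\omega(t)/n\le1 .$$
Since $|Hv|\le1$, we have $(1+\mathcal D)|Hv|^2\le(1+2\ell)|Hv|^2+2e^{-\ell}(e^{\mathcal D/2}-1)$. Lemma 3.1 now gives the value of $\Xi$.

*Step 2: the joint score is almost a sum.* Let $B$ be a Brownian motion in $\mathbb R^d$ and $\mathbf Y_t=(X_j+B_t)_{j\le a}$. Derivatives are now taken along the common shift. The joint score is $\mathbf s_t=\mathbb E[B_t|\mathbf Y_t]/t$. Put
$$S_t=\langle v,\mathbf s_t\rangle,\qquad\sigma_t=\langle v,s_t\rangle,\qquad\widetilde S_t=\sum_{j\le a}\sigma_t(X_j+B_t).$$
Then $\|S_t\|_2^2=\langle v,I^{(a)}(t)v\rangle$. The heat equation gives $\partial_t\sigma_t=\frac12\Delta\sigma_t-\langle s_t,H_tv\rangle$.

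Let $\phi$ be a smooth test function, and let $\phi_u(\mathbf Y_u)=\mathbb E[\phi(\mathbf Y_t)|\mathbf Y_u]$ for $u\le t$. At time $0$ the observations are independent, so
$$\mathbb E[\phi S_t]=\mathbb E\,\partial_v\phi=\mathbb E\,\partial_v\phi_0=\mathbb E[\phi_0\widetilde S_0].$$
Itô's formula and the identity $\mathbb E\langle\nabla\phi_u,\nabla\widetilde S_u\rangle=\mathbb E[\phi_u(\langle\mathbf s_u,\nabla\widetilde S_u\rangle-\Delta\widetilde S_u)]$ yield
$$\frac d{du}\mathbb E[\phi_u\widetilde S_u]=\mathbb E[\phi_uD_u],\qquad D_u=\sum_{j\le a}\big\langle\mathbf s_u-s_u(X_j+B_u),\,H_u(X_j+B_u)v\big\rangle .$$
These operations are legitimate because the derivatives of $s_u$ are bounded uniformly in $u\ge0$, thanks to the smoothing by $t_0$. Since $\|\phi_u\|_2\le\|\phi\|_2$, we conclude that
$$\|S_t\|_2\le\|\widetilde S_t\|_2+\int_0^t\|D_u\|_2\,du . \tag{6}$$
Note that $u^{3/2}D_u$ is exactly the variable bounded in Lemma 4.2, in the unit $\sqrt u$. Also, conditional independence, Lemma 4.1(i) and (5) give
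$$\|\widetilde S_t\|_2^2\le a(1+a\delta)\|\sigma_t\|_2^2\le C\eta\,\bar t^{-1/2}. \tag{7}$$

*Step 3: induction on the scale.* Let $\rho=1/100$, $m=\lfloor n/J\rfloor$, $n_i=2n-im$ and $t_i=2^it_0$. We prove, for $0\le i\le J$, that
$$I^{(n_i)}(t)\preceq\rho\,\bar t^{-1/2}\,\mathrm{Id}\qquad\text{for }t\le t_i . \tag{8}$$
For $i=0$, this follows from $I^{(2n)}(t)\preceq2nI(t_0)$.

Assume (8) for some $i<J$. By monotonicity, it holds up to $t_{i+1}$ with $\sqrt2\rho$ in place of $\rho$. For $u\le t_{i+1}$, we may therefore apply Lemma 4.2 in the unit $\sqrt u$, with $a=n_{i+1}$ and $\varrho=C\rho\,\omega(u)$. Since $a/m\le C\ell$, we get
$$\|D_u\|_2\le C\ell\sqrt{\rho\eta}\ \omega(u)\,u^{-3/2}.$$
Moreover, $\int_0^1\omega(u)u^{-3/2}du\le C\ell$. Thus (6) and (7) give
$$\|S_t\|_2^2\le C\eta\,\bar t^{-1/2}+C\rho\eta\ell^4\le\rho\,\bar t^{-1/2}\qquad(t\le t_{i+1})$$
for every unit vector $v$, provided that $c_1$ is small. This is (8) for $i+1$. Since $n_J\ge n$, we obtain $I^{(n)}(1)\preceq\mathrm{Id}/100$.

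*Step 4: removing the smoothing.* Let $\theta\sim\gamma$ and $\theta_v=\langle v,\theta\rangle$. By (2) and Step 3, every estimator $T'$ based on the $n$ smoothed observations satisfies $\mathbb E[\theta_v\,\mathrm{sign}\,T']\le0.1$. If $p=\mathbb P(|T'-\theta_v|>0.1)$, the left side is at least $\sqrt{2/\pi}-0.2-2\sqrt p$. Hence $p\ge0.06$.

Write the smoothed noise as $(X_j+\sqrt{t_0}Z_j)_{j\le n}$. By de Bruijn's identity, its mutual information with $(Z_j)$ equals
$$\frac n2\int_0^{t_0}\operatorname{tr}I(t)\,dt\le\eta d\sqrt{t_0}\le\eta .$$
By Pinsker's inequality, there are deterministic $z_j$ such that the law of $(X_j+\sqrt{t_0}z_j)_j$ is within $\sqrt\eta$ of that of the smoothed noise, in total variation.

Let $T$ be an estimator in the original model, with maximal risk $\mathcal M$. Apply the preceding bound to $T'(\xi)=T\big((\xi_j-\sqrt{t_0}z_j)_j\big)$. This gives $0.06\le100\mathcal M+\sqrt\eta$, so $\mathcal M\ge c$. ∎

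*Proof of the lower bound in Theorem 2.2.* Normalize $\Sigma_n=\mathrm{Id}$, so that $\tau=d/n\le c/\ell$. Proposition 3.3 with $K=C\ell$ gives $nI(t)\preceq C\ell^{3/2}t^{-1/2}\mathrm{Id}$ on $(0,1]$. In the unit $r\le1$, this bound is multiplied by $r$. Proposition 4.3 thus applies in the unit $r=c\ell^{-11/2}$, and gives $\mathcal M_n(v)\ge cr^2|v|^2$. ∎

## 5. Computation of the posterior mean

We use two classical algorithms. Let $W$ be a convex function given by a first-order oracle. Suppose that $\{W\le\inf W+2\}$ lies in a known ball of radius $R'$, and that $\{W\le\inf W+1\}$ contains a ball of radius $1/R'$.

- **(E)** In $\mathrm{poly}(d,\log R')$ calls and operations, the ellipsoid method [GLS] finds a level $\lambda\in[\inf W+1,\inf W+2]$, a point $x_0$ and a centered ellipsoid $\mathcal E$ with $x_0+\mathcal E\subset\{W\le\lambda\}\subset x_0+Cd^{3/2}\mathcal E$.
- **(S)** In $\mathrm{poly}(d,\log R',1/\varepsilon)$ further calls and operations, the sampler of [LV] estimates the mean of the law proportional to $e^{-W}$. With probability $1-\varepsilon$, the error is at most $\varepsilon$ standard deviations in every direction.

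*Proof of Theorem 2.4.* We write "poly" for a computable bound of the form $(dL\log(3nR)/\varepsilon)^{C}$. It suffices to obtain errors and a failure probability of order $\varepsilon^{1/4}$, and then to change $\varepsilon$. The algorithm stops if it exceeds its budget.

Let $U_i=U(\xi_i,\cdot)$, and let $\mathbb B$ be the unit ball of $\|\cdot\|$. By Auerbach's lemma, there are $e_1,\dots,e_d\in\mathbb B$ with $\mathbb B\subset d\,\mathrm{conv}(\pm e_j)$.

*Step 1: localization.* Fix $k\le n$, and set $r=c\varepsilon/(Ld^2)$ and $K=CL(n/k)\,d\log(2n/r)$. Suppose that $K\le n$. We claim that, with probability $1-O(\varepsilon)$, the function $w(h)=W_k(\theta^\star+h)-W_k(\theta^\star)$ satisfies
$$w\le1\ \text{ on }r\mathbb B,\qquad w(h)\ge\|h\|/K\ \text{ for }\|h\|\ge K. \tag{9}$$
Subadditivity of the squared Hellinger distance gives $\mathbb P(w(h)>1)\le Ck\,\mathfrak h^2(h)$. Applying this at the points $\pm dr\,e_j$ proves the first part.

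Suppose that the first part holds and that $w(h)\le1$ for some $h$ with $\|h\|=K$. Then $w\le1$ on $h/2+(r/2)\mathbb B$, which lies in the shell $\{K/4\le\|\cdot\|\le K\}$. The integral of $e^{-w/2}$ over this shell is then at least $e^{-1/2}(r/2)^d|\mathbb B|$. By $(\mathbf G_L)$, its expectation is at most
$$K^d|\mathbb B|\exp\Big(-\frac k{2n}\Big(\frac K{4L}-1\Big)\Big).$$
Markov's inequality and convexity give the second part of (9).

Three consequences of (9) will be used.

- The set $\{w\le\inf w+2\}$ lies in $2K\mathbb B$.
- By convexity, $\inf w\ge-K/r$. Hence $\{w\le\inf w+1/2\}$ contains a translate of $(r^2/(8K))\mathbb B$.
- The law $\pi_k$ is proper. Comparing the tail integral with the integral over $r\mathbb B$ shows that it gives mass at least $1-\varepsilon$ to $\theta^\star+K'\mathbb B$, where $K'=CKd\log(2n/r)$.

*Step 2: a pilot run.* By Step 1, algorithm (E) applies to $W_k$ and needs at most $Q=\mathrm{poly}$ evaluations of it, where $Q$ does not depend on $k$. Run it with $k=\lfloor\varepsilon n/Q\rfloor$. This costs at most $\varepsilon n$ calls. Here $K\le\mathrm{poly}\le n$, since $n\ge P$.

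The output satisfies $\|x_0-\theta^\star\|\le\mathrm{poly}$ and $\mathbb B/\mathrm{poly}\subset\mathcal E\subset\mathrm{poly}\cdot\mathbb B$. Choose coordinates in which $x_0=0$ and a suitable polynomial multiple of $\mathcal E$ is the Euclidean unit ball $B_2$. Then
$$\theta^\star+K'\mathbb B\subset\tfrac12B_2,\qquad B_2\subset\theta^\star+\mathrm{poly}\cdot\mathbb B,$$
where $K'$ is the radius from Step 1 for $k=n$. In particular, $\pi_n(\frac12B_2)\ge1-\varepsilon$.

*Step 3: the total nonlinearity is small.* Let $D_i(h)=U_i(h)+U_i(-h)-2U_i(0)$, with the value $+\infty$ if any term is infinite. Let $D_i^\star$ be the same second difference centered at $\theta^\star$. Both are nonnegative, even and convex. We have
$$\mathbb Ee^{-D_i^\star(h)/2}=\int\sqrt{p_{\theta^\star+h}\,p_{\theta^\star-h}}\ \ge\ 1-\mathfrak h^2(h)-\mathfrak h^2(-h).$$
Using the points $d\rho\,e_j$, we deduce that, for $\rho\ge1$,
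$$\mathbb E\sum_{i\le n}\min\Big(1,\sup_{\rho\mathbb B}D_i^\star\Big)\le CLd^3\rho^2 . \tag{10}$$
If this supremum is finite, subtract from $U_i$ a tangent affine function at $\theta^\star$. On $\theta^\star+\rho\mathbb B$, the remainder lies between $0$ and $\sup_{\rho\mathbb B}D_i^\star$. Hence $D_i(h)\le2\sup_{\rho\mathbb B}D_i^\star$ whenever $\pm h\in\theta^\star+\rho\mathbb B$.

Put $\sigma_i=\sup_{B_2}D_i$. By (10), with probability $1-O(\varepsilon)$, we have $\sum_i\min(1,\sigma_i)\le P_1=\mathrm{poly}$.

*Step 4: three passes.* Let $M=P_1/\varepsilon^2$ and draw $u=MZ$. Query every $U_i$ at $0$, $u$ and $-u$. This gives $a_i=D_i(u)$ and, when $0$ is interior to the domain, a subgradient $g_i$ at $0$. By (10) again, with probability $1-O(\varepsilon)$, we have $\sum_i\min(1,a_i)\le P_2=\mathrm{poly}$.

Call $i$ *underestimated* if $a_i<\sigma_i$. For $\lambda<\sigma_i$, the symmetric convex set $\{D_i\le\lambda\}$ misses a point of $B_2$, so it lies in a slab of half-width $1$. Given the data, $i$ is therefore underestimated with probability at most $1/M$. Apply Markov's inequality to the sum of $\min(1,\sigma_i)$ over these indices. With probability $1-O(\varepsilon)$,
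$$\sum_{i\text{ underestimated}}\sigma_i\le\varepsilon . \tag{11}$$

*Step 5: compression.* Let $\mathcal L=\{i:a_i\le1\}$. There are at most $P_2$ indices outside $\mathcal L$, and $A:=\sum_{\mathcal L}a_i\le P_2$. By (11), $\sigma_i$ is finite for $i\in\mathcal L$, so $g_i$ is available. The convex function
$$\beta_i(\theta)=U_i(\theta)-U_i(0)-\langle g_i,\theta\rangle$$
takes values in $[0,\sigma_i]$ on $B_2$.

Draw $i_1,\dots,i_m$ independently in $\mathcal L$, with probabilities $a_i/A$. Define the convex function
$$\widehat W(\theta)=\sum_{i\notin\mathcal L}U_i(\theta)+\sum_{i\in\mathcal L}\big(U_i(0)+\langle g_i,\theta\rangle\big)+\frac Am\sum_{j\le m}\frac{\beta_{i_j}(\theta)}{a_{i_j}}$$
on $\frac12B_2$, and set $\widehat W=+\infty$ elsewhere. The last sum is omitted if $A=0$. The middle sum is a single affine function, computed once.

If $i$ is not underestimated, $\beta_i/a_i$ is convex with values in $[0,1]$ on $B_2$, hence $2$-Lipschitz on $\frac12B_2$. Hoeffding's inequality on a net shows that $m=\mathrm{poly}$ suffices to approximate the total contribution of these indices within $\varepsilon$, uniformly on $\frac12B_2$.

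By (11), the remainders $\beta_i$ of underestimated indices contribute at most $\varepsilon$ to $W_n$. The supremum of their contribution to $\widehat W$ has expectation at most $\varepsilon$. Thus, with probability $1-O(\sqrt\varepsilon)$, we have $W_n-C\sqrt\varepsilon\le\widehat W\le W_n+C\sqrt\varepsilon$ on $\frac12B_2$. The law $\widehat\pi\propto e^{-\widehat W}$ is then within $C\sqrt\varepsilon$ of $\pi_n$ in total variation.

*Step 6: conclusion.* On the line, the standard deviation of a log-concave law is comparable to the distance between any two fixed quantiles. So $\widehat\pi$ and $\pi_n$ have comparable variances in every direction. By Cauchy–Schwarz, their means differ by at most $C\varepsilon^{1/4}$ standard deviations.

Step 1 with $k=n$ shows that $\widehat W$ satisfies the hypotheses of (E) and (S). One evaluation of $\widehat W$ costs at most $P_2+m$ calls. These algorithms therefore estimate the mean of $\widehat\pi$ with poly further calls and operations. ∎

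## Appendix. Proof of Lemma 2.1

The map $\Phi(\Sigma)=(nI(\Sigma))^{-1}$ is nondecreasing. By (2), $\Phi(\lambda\Sigma)\prec\lambda\Phi(\Sigma)$ for $\lambda>1$. These two properties make it continuous.

Let $\Gamma$ be the covariance of the first $d$ coordinates of $X$. The Cramér–Rao inequality gives $I(\Gamma)\succeq(2\Gamma)^{-1}$, so $\Phi(\Gamma)\preceq\Gamma$. Next, $t\operatorname{tr}I(t)=\mathbb E|\mathbb E[Z|X+\sqrt tZ]|^2$ tends to $0$ with $t$, because $(Z,X+\sqrt tZ)$ converges to $(Z,X)$ in total variation. Hence $\Phi(t\,\mathrm{Id})\succeq t\,\mathrm{Id}$ for small $t$. The iterates of $\Phi$ started at $\Gamma$ therefore decrease to a positive definite fixed point.

Let $\Sigma$ and $\Sigma'$ be fixed points, and let $\lambda$ be minimal with $\Sigma\preceq\lambda\Sigma'$. If $\lambda>1$, then $\Sigma\preceq\Phi(\lambda\Sigma')\prec\lambda\Sigma'$, a contradiction. By symmetry, $\Sigma=\Sigma'$. ∎
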